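\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}\newcommand{\PP}{\mathbf P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathscr A}\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}\newcommand{\cE}{\mathscr E}
\newcommand{\cI}{\mathscr I}\newcommand{\cJ}{\mathscr J}
\newcommand{\cL}{\mathscr L}\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}\newcommand{\cO}{\mathscr O}
\newcommand{\cU}{\mathscr U}\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}\newcommand{\fG}{\mathfrak G}
\newcommand{\sY}{\mathsf Y}\newcommand{\sZ}{\mathsf Z}
\newcommand{\tS}{\widetilde S}\newcommand{\hS}{\widehat S}
\newcommand{\hQ}{\widehat Q}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\lra}{\longrightarrow}
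\newcommand{\CExt}{\mathscr E\!\mathit{xt}}
\newcommand{\CHom}{\mathscr H\!\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Double covers over an arbitrary base]
{Double covers of degeneracy loci\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debarre and Kuznetsov constructed double covers of quadratic degeneracy loci
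and of Lagrangian intersection loci, assuming that the locus is normal, that the
next locus has codimension at least~2 in it, and that the characteristic is
not~2. We remove all three assumptions. The resulting covers commute with base
change, and they are Gorenstein if the base is Gorenstein and the locus has the
expected codimension. We determine exactly when they are nonsingular, and we
identify them with Stein factorizations of Hilbert schemes of linear spaces
under sharp bounds on the deeper degeneracy loci.

These results apply to degenerate EPW cubes and to both quadric fibrations of a
Gushel--Mukai variety.
\end{abstract}

\maketitle

\section{Introduction}

The simplest double cover attached to a family of quadrics is obtained by
extracting a square root of its discriminant. Let $\cE$ be a vector bundle of
rank $m$ on a scheme $S$, let $\cL$ be a line bundle, and let
$b\colon\cE\otimes\cE\to\cL^\vee$ be a symmetric form. For each square root
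$\cM$ of $\cL^{m}$, the determinant of $b$ defines a multiplication on
\[
\cO_S\oplus(\cM\otimes\det\cE),
\]
hence a double cover of $S$. Nothing is required of $S$ or of $b$, and the
construction commutes with base change.

Debarre and Kuznetsov \cite[Theorem~3.1]{DK} found an analogue for the scheme
$S_k\subset S$ where $b$ has corank at least $k$. They use the reflexive hull of
$\bw k\cC$ on $S_k$, where $\cC$ is the cokernel of $\cL\otimes\cE\to\cE^\vee$.
For this, they work over a field of characteristic different from~2 and assume
that
\begin{equation}\label{eq:dk}
S_k\text{ is normal}\qquad\text{and}\qquad\codim_{S_k}(S_{k+1})\ge2.
\end{equation}
These conditions are easily lost under specialization or restriction to a
subvariety. Even when they are preserved, the cover need not be compatible with
base change (Remark~\ref{rem:bc}).

In this article, we show that \emph{no assumption is needed}, provided one does
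not take the reflexive hull. For any scheme $S$, any $k$, and any square root
$\cM$ of $\cL^{m-k}|_{S_k}$, the minors of size $m-k$ of $b$ define a cover
\[
f\colon\tS_k:=\Spec_{S_k}\bigl(\cO_{S_k}\oplus(\cM\otimes\bw k\cC\otimes\det\cE)\bigr)\lra S_k
\]
which commutes with base change and whose branch scheme is $S_{k+1}$
(Theorem~\ref{thm:main}). If $S$ is Cohen--Macaulay and $S_k$ has the expected
codimension, $\tS_k$ is Cohen--Macaulay, its relative dualizing sheaf is an
explicit line bundle, and it is the cover of \cite{DK} whenever the latter is
defined. The same results hold for Lagrangian intersection loci
(Theorem~\ref{thm:lag}, which extends \cite[Theorem~4.2]{DK}). We also determine
the singular locus of $\tS_k$ (Proposition~\ref{prop:smooth}). In particular,
for $S$ nonsingular and $S_k$ of the expected codimension, the sufficient
condition for nonsingularity of \cite[Proposition~3.7]{DK} is necessary.

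Assume next that $m-k$ is positive and even and set $d=(m+k)/2$. Let $F_S$ be
the scheme of $d$-dimensional isotropic subspaces of a family of quadratic
forms. Under~\eqref{eq:dk}, the cover of \cite{DK} is the \emph{normalization}
of the Stein factorization of $F_S\to S$ (\cite[Proposition~3.10]{DK}). We prove
that $\tS_k$ is the Stein factorization itself, and that the higher direct
images of $\cO_{F_S}$ vanish, in each of the following cases
(Theorem~\ref{thm:stein}): $S$ is arbitrary and $S_{k+2}$ is empty, or $S$ is
Cohen--Macaulay and
\begin{equation}\label{eq:bounds}
\codim_S(S_{k+2j})\ge\binom{k+j+1}2\qquad\text{for all }j\ge0.
\end{equation}
In characteristic~2, quadratic forms are not the same as symmetric forms. We
construct a cover adapted to them, for which these statements remain true.

It is natural to ask whether the bounds on the deeper loci can be dropped, or at
least weakened. They cannot: for every $k\ge0$ and every $j\ge1$, we give a
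family over an affine space for which only the $j$-th inequality
in~\eqref{eq:bounds} fails, and only by one, and for which the Stein
factorization is not $\tS_k$ (Proposition~\ref{prop:sharp}). This can happen
even when~\eqref{eq:dk} holds.

In the last section, we extend the family of EPW cubes of \cite{IKKR} to general
Lagrangians with a decomposable vector. We then compute the Stein factorizations
attached to the two quadric fibrations of a Gushel--Mukai variety. For the first
fibration, this removes the restrictions in \cite[Corollary~5.5]{DK}. For the
second, it gives the statement left open in \cite[Remark~5.9]{DK}.

Several special cases were known. For $k=1$, when $S$ is integral and
$\det(b)\ne0$, the construction and the nonsingularity criterion are in
O'Grady's article \cite[Section~1]{OG}, where the formulas are traced back to
Catanese. For the generic symmetric matrix in characteristic different from~2,
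the cover is given by the vector invariants of $\SO(m-k)$. This ring was studied
in \cite{DCP,LRSS}, and it is treated as a cyclic cover in \cite{CSV}. Over $\C$
and for $m-k$ even, the corresponding variety was studied as a Stein
factorization by Hosono--Takagi \cite{HT} and Ottem--Rennemo \cite{OR}, and
shown to be Gorenstein. Rizzo \cite{Ri} used the case $m=4$, $k=2$ as a local
model. For $k=0$ and quadrics of corank at most~1, the Stein factorization was
computed in \cite{HVV,ABB}.

Schemes are arbitrary unless otherwise stated. Cohen--Macaulay, Gorenstein, and
nonsingular (that is, regular) schemes are locally noetherian, and the empty set
has infinite codimension. A {\sf square root} of a line bundle $\cD$ is a line
bundle $\cM$ together with an isomorphism $\theta\colon\cM^{2}\to\cD$. We fix
integers $0\le k\le m$ and set
\[
r:=m-k,\qquad c:=\binom{k+1}2.
\]

\section{Minors and exterior powers}\label{sec:minors}

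We begin with the generic symmetric $m\times m$ matrix $x=(x_{ij})$. Set
$T:=\Z[x_{ij}]$ and let $[I|J]$ be the minor of $x$ with rows $I$ and columns
$J$. Let $R$ be the quotient of $T$ by the minors of size $r+1$. Set
$I_0:=\{1,\dots,r\}$ and let $\fp\subset R$ be the ideal generated by the minors
$[I_0|I]$.

For $I=\{i_1<\dots<i_s\}$ and $J=\{j_1<\dots<j_t\}$, write $I\le J$ if $s\ge t$
and $i_a\le j_a$ for all $a\le t$. A possibly empty product
$[I_1|J_1][I_2|J_2]\cdots$ is {\sf standard} if
$I_1\le J_1\le I_2\le J_2\le\cdots$. We use the following classical results.

\begin{theorem}[\cite{DCP,Ku,Co}]\label{thm:classical}
\textup{(a)} The standard products of minors of size at most $r$ form a
$\Z$-basis of $R$.

\textup{(b)} For every field $\kk$, the ring $R\otimes\kk$ is a Cohen--Macaulay
domain, of codimension $c$ in $T\otimes\kk$. If $0<r<m$, the ring
$(R/\fp)\otimes\kk$ is Cohen--Macaulay of codimension $c+1$.
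\end{theorem}

In particular, $R$ is a domain. Let $e_1,\dots,e_m$ be the basis of $T^m$ and
let $\iota_j$ be the contraction of $\bw\bullet T^m$ with the linear form
$x(e_j,-)$. The identification of $\bw k(T^m)^\vee$ with $\bw rT^m$ gives
\[
N:=\bw k\Coker(x)=\bw rT^m\Big/\sum_j\iota_j\bigl(\bw{r+1}T^m\bigr).
\]
For $|I|=r$, let $u_I\in N$ be the class of the basis vector $e_I$. The next
proposition explains why reflexive hulls can be avoided.

\begin{proposition}\label{prop:N}
The $T$-module $N$ is an $R$-module, and $u_I\mapsto[I_0|I]$ is an isomorphism
$N\to\fp$. Both $R$ and $N$ are Cohen--Macaulay $T$-modules of codimension $c$.
\end{proposition}

\begin{proof}
We may assume $0<r<m$, since otherwise $N=R$. For $\eta\in\bw{s-1}T^m$ and
$\zeta\in\bw{r+1}T^m$, we have
\begin{equation}\label{eq:key}
\eta\wedge\iota_{j_1}\cdots\iota_{j_s}\zeta=0\quad\text{in }N.
\end{equation}
Indeed, by the Leibniz rule and the definition of $N$, the contractions can be
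moved one by one, up to sign, from $\zeta$ to $\eta$, and $s$ contractions kill
$\eta$. For $s=r+1$, this says that the minors of size $r+1$ kill $N$.

We claim that $N$ is spanned over $\Z$ by the elements
\begin{equation}\label{eq:standard}
u_I\,[I_1|J_1][I_2|J_2]\cdots,\qquad I\le I_1\le J_1\le I_2\le\cdots.
\end{equation}
We show that $Ru_I$ lies in their span by induction on the sum of the elements
of $I=\{i_1<\dots<i_r\}$. By Theorem~\ref{thm:classical}(a), it is enough to
prove the following: if $L=\{l_1<\dots<l_t\}$ satisfies $t\le r$ and
$I\not\le L$, then $[L|J]u_I$ is a $T$-linear combination of elements $u_{I'}$
with smaller sums.

Choose $s$ with $l_s<i_s$ and set
\[
Z:=\{l_1<\dots<l_s<i_s<\dots<i_r\},\qquad
\eta:=e_{i_1}\wedge\dots\wedge e_{i_{s-1}}.
\]
Consider the sum, with the shuffle signs,
\[
\sum_{Z=Z'\sqcup Z'',\ |Z'|=s}\pm\,[Z',l_{s+1},\dots,l_t\,|\,J]\ \eta\wedge e_{Z''}.
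\]
Expanding the minors along their first $s$ rows turns it into a $T$-linear
combination of elements $\eta\wedge\iota_{j_1}\cdots\iota_{j_s}e_Z$. It
therefore vanishes in $N$ by~\eqref{eq:key}. The term with
$Z'=\{l_1,\dots,l_s\}$ is $\pm[L|J]u_I$, and in all other terms, $Z''$ has a
smaller sum than $\{i_s,\dots,i_r\}$. This proves the claim.

The map $u_I\mapsto[I_0|I]$ is induced by $\iota_r\cdots\iota_1$. It is well
defined because $r+1$ contractions send $\bw{r+1}T^m$ into the ideal of minors
of size $r+1$. It sends the elements~\eqref{eq:standard} to distinct members of
the basis of $R$. Hence it is an isomorphism onto $\fp$, and $R/\fp$ is free
over $\Z$. We obtain, for every field $\kk$, an exact sequence
\[
0\to N\otimes\kk\to R\otimes\kk\to(R/\fp)\otimes\kk\to0.
\]
By Theorem~\ref{thm:classical}(b) and the depth lemma, $N\otimes\kk$ is a
maximal Cohen--Macaulay module over $R\otimes\kk$. The last statement follows
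since $R$ and $N$ are flat over $\Z$.
\end{proof}

\begin{corollary}\label{cor:algebra}
The rule $u_I\cdot u_J=[I|J]$ makes $R\oplus N$ into a commutative and
associative $\Z/2$-graded $R$-algebra.
\end{corollary}

\begin{proof}
The pairing $N\otimes N\to R$ is well defined for the same reason as the map
$N\to\fp$, and it is symmetric because $x$ is. Since $N$ is torsion-free, the
identity $(u\cdot v)w=(v\cdot w)u$ can be checked over the fraction field of
$R$, where $N$ has dimension~1.
\end{proof}

We also need the following standard consequence of the acyclicity lemma
(\cite[Theorem~3.5]{BV}).

\begin{lemma}\label{lem:perfect}
Let $\Lambda$ be a polynomial ring over $\Z$ in finitely many variables, let
$N'$ be a finite Cohen--Macaulay $\Lambda$-module of pure codimension $c$, and
let $\psi\colon S\to\Spec\Lambda$ be a morphism. Assume that $S$ is
Cohen--Macaulay and that the support of $\psi^*N'$ has codimension at least $c$.
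Then a projective resolution of $N'$ of length $c$ pulls back to a resolution of
$\psi^*N'$. In particular, $\psi^*N'$ is Cohen--Macaulay of pure codimension $c$
and
\[
\CExt^c_S(\psi^*N',\cO_S)=\psi^*\Ext^c_\Lambda(N',\Lambda).
\]
\end{lemma}

\section{Covers of quadratic degeneracy loci}

Let $b\colon\cE\otimes\cE\to\cL^\vee$ be a symmetric form on a vector bundle of
rank $m$ over a scheme $S$. The subscheme $S_k$ is defined by the minors of $b$
of size $r+1$. We set $S_k^0:=S_k\smallsetminus S_{k+1}$ and
\[
\cC:=\Coker(\cL\otimes\cE\to\cE^\vee),\qquad\cN_k:=\bw k\cC\otimes\det\cE.
\]
The sheaf $\cN_k$ is a quotient of $\bw k\cE^\vee\otimes\det\cE=\bw r\cE$.

\subsection{Construction of the covers}

Following \cite[Definition~2.8]{DK}, we define the {\sf branch scheme} of a
$\Z/2$-graded algebra by the ideal generated by the products of two odd
elements. If $f\colon\tS_k\to S_k$ is finite, $S$ is Cohen--Macaulay, and
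$\codim_S(S_k)\ge c$, we define the relative dualizing sheaf by
\begin{equation}\label{eq:defomega}
f_*\omega_{\tS_k/S}=\CExt^c_S(f_*\cO_{\tS_k},\cO_S)
=\CHom_{S_k}\bigl(f_*\cO_{\tS_k},\CExt^c_S(\cO_{S_k},\cO_S)\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
Let $S$ be any scheme and let $(\cM,\theta)$ be a square root of
$\cL^r|_{S_k}$. The sheaf $\cN_k$ is an $\cO_{S_k}$-module, and $\bw rb$ and
$\theta$ make
\[
\cO_{S_k}\oplus(\cM\otimes\cN_k)
\]
into a commutative algebra. Its spectrum $f\colon\tS_k\to S_k$ has the following
properties.
\begin{itemize}
\item[\rm(a)] Its formation commutes with arbitrary base change.
\item[\rm(b)] We have $S_k=\tS_k/\mu_2$ and the branch scheme is $S_{k+1}$. Over
$S_k^0$, the map $f$ is a $\mu_2$-torsor, hence an \'etale double cover if $2$
is invertible.
\item[\rm(c)] If $S$ is Cohen--Macaulay and $\codim_S(S_k)\ge c$, the scheme
$\tS_k$ is Cohen--Macaulay and
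\begin{equation}\label{eq:omega}
\omega_{\tS_k/S}\simeq f^*\bigl((\cM\otimes\det\cE)^{-k-1}\otimes\cL^{-c}\bigr).
\end{equation}
If moreover $S$ is Gorenstein, so is $\tS_k$.
\item[\rm(d)] When the cover of \cite[Theorem~3.1]{DK} is defined, its algebra
is the reflexive hull of $f_*\cO_{\tS_k}$. If the hypotheses of \textup{(c)}
also hold, the two covers coincide.
\end{itemize}
\end{theorem}

\begin{proof}
Local trivializations of $\cE$ and $\cL$ define a morphism $S\to\Spec T$ under
which $R$ and $N$ pull back to $\cO_{S_k}$ and $\cN_k$. By
Proposition~\ref{prop:N} and Corollary~\ref{cor:algebra}, the form
$\bw rb\colon\bw r\cE\otimes\bw r\cE\to\cL^{-r}$ descends to a pairing
\begin{equation}\label{eq:pairing}
\cN_k\otimes\cN_k\lra\cL^{-r}|_{S_k},
\end{equation}
and the resulting product is commutative and associative. Cokernels and exterior
powers commute with base change, hence~(a).

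The grading is a $\mu_2$-action with invariants $\cO_{S_k}$, and the products of
odd elements generate the ideal of minors of size $r$. On $S_k^0$, the sheaf
$\cC$ is locally free of rank $k$ and~\eqref{eq:pairing} is the determinant of
the nondegenerate form induced on $\cE/\cC^\vee$. This proves~(b). It also
proves the first part of~(d), since the multiplication in \cite{DK} is the
extension of this determinant to the reflexive hull.

Under the hypotheses of~(c), the sheaves $\cO_{S_k}$ and $\cN_k$ are maximal
Cohen--Macaulay on $S_k$ by Proposition~\ref{prop:N} and
Lemma~\ref{lem:perfect}. So $\tS_k$ is Cohen--Macaulay, and $\cN_k$ is reflexive
if $S_k$ is normal. This finishes the proof of~(d).

It remains to prove~\eqref{eq:omega}. For $k=0$, this is the usual formula for a
flat double cover, so assume $k\ge1$. Let $\fS$ be the algebraic stack of
triples $(\cE,\cL,b)$ and let $\fG\to\fS_k$ be the stack of square roots of
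$\cL^r$. They have smooth covers $\Spec T$ and $\Spec R\times\mathbf G_m$.
By~(a), there is a universal cover of $\fG$. The right side
of~\eqref{eq:defomega} defines a sheaf on it, which pulls back to
$\omega_{\tS_k/S}$ by Lemma~\ref{lem:perfect}. It is therefore enough to treat
the universal case.

In that case, both sides of~\eqref{eq:omega} are maximal Cohen--Macaulay and
$\fS_{k+1}$ has codimension $k+1\ge2$ in $\fS_k$, so we only need an isomorphism
over $\fS_k^0$. This stratum is smooth over $\Z$. Its normal bundle is the
bundle of $\cL^\vee$-valued symmetric forms on $\cC^\vee$, with determinant
$(\det\cC)^{k+1}\otimes\cL^{-c}$. Since $f$ is a $\mu_2$-torsor there, its
dualizing sheaf is trivial, and so is $f^*(\cM\otimes\det\cC\otimes\det\cE)$.
Formula~\eqref{eq:omega} follows.
\end{proof}

\begin{remark}\label{rem:stab}
Let $b=b'\perp b''$, where $b''$ is nondegenerate on a bundle $\cE''$. The forms
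$b$ and $b'$ have the same cokernel, hence the same degeneracy loci, and
$\cN_k(b)=\cN_k(b')\otimes\det\cE''$. The pairing~\eqref{eq:pairing} for $b$ is
the tensor product of the pairing for $b'$ with $\det(b'')$.
\end{remark}

\begin{remark}\label{rem:bc}
Let $S=\A^m_\C$ be the space of linear forms $\ell$ in $m\ge2$ variables, let
$b=\ell\otimes\ell$, and take $k=m-1$. Then $S_k=S$ satisfies~\eqref{eq:dk} and
the cover of \cite{DK} is $S\sqcup S$. By Theorem~\ref{thm:main}, the pullback
of the cover of \cite{DK} for the generic matrix is $\tS_k$, which has only one
point over the origin. So the construction by reflexive hulls does not commute
with base change.
\end{remark}

\subsection{Nonsingularity criteria}

If $2$ is invertible, $\tS_k$ is nonsingular above a point of $S_k^0$ exactly
when $S_k$ is nonsingular at that point. The other points are dealt with by the
next result, which holds in all characteristics.

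\begin{proposition}\label{prop:smooth}
Let $S$ be locally noetherian and let $s\in S_{k+1}$. There is a single point of
$\tS_k$ above $s$. It is nonsingular if and only if $s\notin S_{k+2}$, the
scheme $S_{k+1}$ is nonsingular at $s$, and
\[
\dim\cO_{S_k,s}=\dim\cO_{S_{k+1},s}+k+1.
\]
\end{proposition}

\begin{proof}
Let $k+t$ be the corank at $s$. Let $(O,\fm)$ be the local ring of $S_k$ at $s$,
let $J\subset O$ be the ideal of $S_{k+1}$, and let $\widetilde O=O\oplus O_-$
be the stalk of $f_*\cO_{\tS_k}$. Since $b$ has rank $r-t$ at $s$, we have
$O_-\cdot O_-=J\subset\fm^t$. So $\widetilde O$ is local with maximal ideal
$\fm\oplus O_-$. It has the same dimension as $O$, and its cotangent space is
$\fm/(\fm^2+J)\oplus O_-/\fm O_-$. Its embedding dimension is therefore
\[
\edim\widetilde O=\edim(O/J)+\binom{k+t}k.
\]
If $t\ge2$, we have $\edim(O/J)=\edim O\ge\dim\widetilde O$, and $\widetilde O$
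is singular. If $t=1$, the ring $O/J$ is the quotient of $\widetilde O$ by $k+1$
elements, hence
\[
\dim\widetilde O\le\dim(O/J)+k+1\le\edim(O/J)+k+1=\edim\widetilde O.
\]
The ring $\widetilde O$ is regular if and only if both inequalities are
equalities.
\end{proof}

\begin{corollary}
Assume that $S$ is nonsingular, that $2$ is invertible, and that $S_k$ has
codimension $c$. Then $\tS_k$ is nonsingular if and only if
$S_{k+2}=\varnothing$ and, for $i\in\{k,k+1\}$, the scheme $S_i^0$ is empty or
nonsingular of pure codimension $\binom{i+1}2$.\qed
\end{corollary}

\subsection{The universal family of isotropic spaces}

In the rest of this section, we assume $r=2\nu>0$ and set $d:=\nu+k=m-\nu$. A
{\sf family of quadratic forms} is a section $q$ of
$\cL^\vee\otimes\Sym^2(\cE^\vee)$. Its polar form is
$b(u,v)=q(u+v)-q(u)-q(v)$. At a geometric point, the {\sf kernel} of $q$ is
$\{v\in\Ker(b)\mid q(v)=0\}$ and the {\sf corank} is the dimension of the
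kernel. We now write $S_i$ for the closed subset where $q$ has corank at least
$i$; this agrees with the previous notation if $2$ is invertible.

We denote by $F_S\subset\Gr_S(d,\cE)$ the zero scheme of the section of
$\cL^\vee\otimes\Sym^2(\cU^\vee)$ induced by $q$, where $\cU$ is the
tautological subbundle. It is the relative Hilbert scheme of $(d-1)$-planes in
the quadrics of the family. Its expected relative dimension is
\begin{equation}\label{eq:expected}
d\nu-\binom{d+1}2=\binom\nu2-c.
\end{equation}

\begin{lemma}\label{lem:fiber}
The fiber of $F_S$ over a point of corank $k+t$ is nonempty if and only if
$t\ge0$. Its dimension is then $\binom\nu2-c+\binom{k+j+1}2$, where
$j=\lfloor t/2\rfloor$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel. Stratify the fiber by the codimension $i\ge0$ of
$U\cap K$ in $K$, where $U$ is the isotropic subspace. The image of $U$ in the
nondegenerate quotient, which has dimension $2\nu-t$, is isotropic of dimension
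$a=\nu-t+i$. The stratum is therefore nonempty exactly when
$t-\nu\le i\le t/2$. Choosing $U\cap K$, then the image of $U$, then $U$ itself,
we find that it has dimension
\[
i(k+t-i)+a(2\nu-t-a)-\binom{a+1}2+ia=\binom\nu2+i(k+t-i)-\binom{t-i}2.
\]
This is nondecreasing in $i$ in our range. For $i=j$, it equals
$\binom\nu2+jk+\binom{j+1}2$.
\end{proof}

Let $E=\Z^m$, let $Q$ be the affine space over $\Z$ of quadratic forms on $E$,
and set
\[
F:=F_Q,\qquad B:=H^0(F,\cO_F),\qquad\hQ:=\Spec B.
\]
The scheme $F$ is a vector bundle over $\Gr:=\Gr(d,E)$. Hence $B$ is a normal
domain, finite over $\cO(Q)$. Its support $Q_k$ has codimension $c$, in every
characteristic, by~\eqref{eq:expected} and Lemma~\ref{lem:fiber}. Let $\cW$ be
the universal quotient bundle on $\Gr$, of rank $\nu$, and set
$\cO(1):=\det\cW$. By adjunction,
\begin{equation}\label{eq:omegaF}
\omega_{F}\simeq\cO(d+1-m)=\cO(1-\nu).
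\end{equation}

We now describe $F$ as a quotient. Let $W=\Z^\nu$, let $H=W\oplus W^\vee$ be the
hyperbolic quadratic space, and let $G=\SO(H)$ be the associated split reductive
group. The stabilizer of $W^\vee$ is a parabolic subgroup $P=\GL(W)\ltimes P_u$,
where $P_u$ is the group of alternating maps $W\to W^\vee$. Set
\[
M_1:=\Hom(E,W),\qquad M:=\Hom(E,H)=M_1\times\Hom(E,W^\vee),
\]
and let $M^\circ\subset M$ be the set of pairs $(x,y)$ with $x$ surjective. The
map
\[
M^\circ\lra F,\qquad(x,y)\longmapsto\Bigl(\Ker(x),\ \sum_{i=1}^\nu x_iy_i\Bigr)
\]
is a $P$-torsor: once $x$ is fixed, every form that vanishes on $\Ker(x)$ can be
written $\sum x_iy_i$, and $y$ is unique up to adding $\alpha\circ x$ for a
unique $\alpha\in P_u$. As $M\smallsetminus M^\circ$ has codimension
$m-\nu+1\ge2$, we obtain, over $\Z$ or over any field,
\begin{equation}\label{eq:inv}
H^0(F,\cO_F)=\cO(M)^P=\cO(M)^G.
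\end{equation}

We need to extend~\eqref{eq:inv} to higher cohomology. Recall that a module over
a reductive group is {\sf good} if it has a filtration by induced modules
$\nabla(\lambda)$. Good modules have no higher cohomology, and tensor products
of good modules are good (\cite[II.4.13 and II.4.21]{J}). Their use in
controlling singularities of invariant rings goes back to Hashimoto \cite{Ha}.
The next lemma is an elementary case, valid in all characteristics, of the
quantization principle of \cite{Te}.

\begin{lemma}\label{lem:window}
Over an algebraically closed field, let $V$ be a rational $\GL(W)$-module whose
weights have all their coordinates $\ge\nu-m$, and let $V(\cW)$ be the
associated sheaf on $\Gr$. The restriction map
\[
H^\bullet\bigl(\GL(W),\cO(M_1)\otimes V\bigr)\lra H^\bullet(\Gr,V(\cW))
\]
from $[M_1/\GL(W)]$ to its open substack $\Gr$ is an isomorphism.
\end{lemma}

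\begin{proof}
Both sides commute with direct limits and have long exact sequences. A simple
module of highest weight $\lambda$ embeds in $\nabla(\lambda)$, and the
composition factors of the quotient have smaller highest weights. By induction,
we may assume $V=\nabla(\lambda)$, with
$\lambda_1\ge\dots\ge\lambda_\nu\ge\nu-m$.

The map is bijective in degree~0 because the complement of $\Gr$ has codimension
at least~2. The module $\cO(M_1)=\Sym(W^\vee)^{\otimes m}$ is good, so the left
side vanishes in positive degrees. The right side is the cohomology of the line
bundle of weight $(\lambda,0,\dots,0)$ on the variety of flags of quotients of
$E$ of ranks $1,\dots,\nu$. If $\lambda_\nu\ge0$, it vanishes in positive
degrees by Kempf's theorem. Otherwise, it vanishes in all degrees: forgetting
the quotient of rank $\nu$ defines a $\PP^{m-\nu}$-bundle, and the line bundle
has degree $\lambda_\nu\in[\nu-m,-1]$ on its fibers.
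\end{proof}

\begin{proposition}\label{prop:universal}
We have $H^i(F,\cO_F)=0$ for $i>0$. The ring $B$ is flat over $\Z$ and
Gorenstein, and its formation commutes with any extension of scalars from $\Z$.
\end{proposition}

\begin{proof}
The cohomology of $\cO_F$ is a direct sum of cohomology groups of vector bundles
on $\Gr$. By cohomology and base change, it is enough to prove the vanishing and
the Gorenstein property over an algebraically closed field.

Let $a\in\{0,1-\nu\}$ and note that $a\ge\nu-m$. The derived direct image of
$(\det W)^a$ under $[M/P]\to[M_1/\GL(W)]$ is represented by the Hochschild
complex of $P_u$, with terms
\[
\cO(M_1)\otimes\Sym(E\otimes W)\otimes\Sym(\bw2W)^{\otimes p}\otimes(\det W)^a,
\qquad p\ge0.
\]
The two middle factors are polynomial representations of $\GL(W)$, so
Lemma~\ref{lem:window} applies to each term. The preimage of $\Gr$ in $[M/P]$ is
$F$, and we obtain a $B$-linear isomorphism
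\[
H^\bullet(F,\cO(a))\simeq H^\bullet\bigl(P,\cO(M)\otimes(\det W)^a\bigr).
\]

The variety $G/P$ has dimension $\binom\nu2$ and its tangent space at the base
point is $\bw2W$. The characters $(\det W)^0$ and $(\det W)^{1-\nu}$ thus
correspond to $\cO_{G/P}$ and $\omega_{G/P}$. The cohomology of these line
bundles is the trivial representation, in degree $0$ and $\binom\nu2$
respectively. Inducing from $P$ to $G$ (\cite[I.4.5 and I.4.8]{J}) and
using~\eqref{eq:omegaF}, we get
\begin{equation}\label{eq:both}
H^i(F,\cO_F)\simeq H^i(G,\cO(M))\simeq H^{i+\binom\nu2}(F,\omega_F)
\qquad\text{for all }i\in\Z.
\end{equation}

The $G$-module $\cO(H)$ is good. This is clear for $\nu=1$, where $G$ is a
torus. For $\nu\ge2$, filter each graded piece by powers of the quadratic form;
the quotients are spaces of sections of line bundles on the quadric in $\PP(H)$,
which is a flag variety of $G$. So $\cO(M)=\cO(H)^{\otimes m}$ is good, and the
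groups~\eqref{eq:both} vanish for $i\ne0$.

For $\pi\colon F\to\hQ$, we now have $R\pi_*\cO_F=\cO_{\hQ}$. By Grothendieck
duality, $R\pi_*\omega_F$ is a dualizing complex on $\hQ$. By~\eqref{eq:both},
it is a shift of $\cO_{\hQ}$. Hence $\hQ$ is Gorenstein.
\end{proof}

\subsection{Stein factorizations}

Let $q$ be a family of quadratic forms over any scheme $S$, and let $Q_S$ be the
total space of $\cL^\vee\otimes\Sym^2(\cE^\vee)$, with its tautological form.
Let $\hQ_S$ be the Stein factorization of $F_{Q_S}\to Q_S$. By
Proposition~\ref{prop:universal}, it is isomorphic to $S\times\hQ$ locally on
$S$. Pulling back along the section $q\colon S\to Q_S$, we obtain morphisms
\[
F_S\xrightarrow{\ \pi\ }\hS_k:=S\times_{Q_S}\hQ_S\xrightarrow{\ g\ }S.
\]
They commute with base change, and $g$ is finite with image $S_k$.

\begin{lemma}\label{lem:compare}
If $2$ is invertible, $\hS_k$ is canonically isomorphic to the cover $\tS_k$
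associated with the polar form $b$, with $\cM=\cL^\nu$, and with
$\theta=(-1)^\nu$.
\end{lemma}

The sign is immaterial if $-1$ is a square.

\begin{proof}
For $(x,y)\in M^\circ$, consider $\sigma=\bw r(x,y)\colon\bw rE\to\det H$. It is
$P$-invariant and homogeneous of degree $\nu$ in $y$, so it defines a canonical
linear form on $\cL^\nu\otimes\bw r\cE$ over $F_{Q_S}$. The form $b$ is the
pullback of the polar form of $H$, which has rank $r$ and determinant
$(-1)^\nu$. Therefore,
\[
\bw{r+1}b=0,\qquad\sigma\circ\iota_j=0,\qquad\sigma\otimes\sigma=(-1)^\nu\bw rb.
\]
So $\sigma$ defines a morphism from $\hQ_S$ to the cover of
Theorem~\ref{thm:main} for $Q_S$. Locally, it comes from a map
$(R\oplus N)[\frac12]\to B[\frac12]$, and we show that this map is bijective.

Over an infinite field of characteristic different from~2, the algebra
$\cO(M)^G$ is generated by the coefficients of $b$ and of $\sigma$
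(\cite[Theorem~5.6]{DCP}). By~\eqref{eq:inv},
Proposition~\ref{prop:universal}, and Nakayama's lemma in each degree, the map
is surjective. A reflection of $H$ fixes $b$ and changes the sign of $\sigma$,
so the kernel is $\Z/2$-graded. Its even part is zero because $R$ is reduced and
$F\to Q_k$ is surjective. Its odd part is then killed by $u_{I_0}$, hence is
zero by Proposition~\ref{prop:N}.
\end{proof}

Near forms of corank at most $k+2$, the scheme $\hQ$ has a simple model. Let
$\hQ'\to Q'$ be the morphism $\hQ\to Q$ for the same $k$ and for $\nu=1$.
By~\eqref{eq:inv}, $\hQ'$ is the Segre cone of tensors $x\otimes y$, where $x$
and $y$ are linear forms in $k+2$ variables, and the morphism is
$x\otimes y\mapsto xy$. Let $h$ be the hyperbolic form in $2\nu-2$ further
variables.

\begin{lemma}\label{lem:segre}
The morphism
\[
\psi\colon\GL(E)\times Q'\lra Q,\qquad(\gamma,q')\longmapsto(q'\perp h)\circ\gamma
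\]
is smooth, its image is $Q\smallsetminus Q_{k+3}$, and
$\psi^*\hQ\simeq\GL(E)\times\hQ'$.
\end{lemma}

\begin{proof}
The image of the differential at $(1,q')$ contains $Q'$ and all the multiples of
the variables of $h$, so $\psi$ is smooth. Over an algebraically closed field, a
form splits off $h$ if and only if its corank is at most $k+2$.

By~\eqref{eq:inv}, the direct sum with the identity of the space of $h$ defines
a finite morphism $\GL(E)\times\hQ'\to\psi^*\hQ$. It is an isomorphism over
$\Z[\frac12]$ by Lemma~\ref{lem:compare} and Remark~\ref{rem:stab}. Both schemes
are flat over $\Z$ and the target is normal, so it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:stein}
Let $q$ be a family of quadratic forms over a scheme $S$, with $m-k=2\nu>0$.
\begin{itemize}
\item[\rm(a)] Assume either that $S_{k+2}=\varnothing$, or that $S$ is
Cohen--Macaulay and satisfies~\eqref{eq:bounds}. Then
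\[
R\pi_*\cO_{F_S}=\cO_{\hS_k}.
\]
In particular, $\hS_k$ is the Stein factorization of $F_S\to S$.
\item[\rm(b)] Over $S\smallsetminus S_{k+1}$, the map $g$ is an \'etale double
cover of a closed subscheme.
\item[\rm(c)] If $S$ is Cohen--Macaulay \textup(resp.\ Gorenstein\textup) and
$\codim_S(S_k)\ge c$, then $\hS_k$ is Cohen--Macaulay \textup(resp.\
Gorenstein\textup).
\item[\rm(d)] Let $S$ be a smooth variety over an algebraically closed field and
let $K$ be the kernel of $q$ at a closed point $s\in S_k$. The scheme $\hS_k$ is
nonsingular of dimension $\dim(S)-c$ at a point above $s$ if and only if
$\dim(K)\le k+1$ and $dq\colon T_{S,s}\otimes\cL_s\to\Sym^2(K^\vee)$ is
surjective.
\end{itemize}
\end{theorem}

\begin{proof}
All statements are local, so we may view $q$ as a morphism $S\to Q$.

(a) The Segre cone is smooth away from its vertex. By Lemma~\ref{lem:segre},
$\hQ$ is therefore smooth over $\Z$ above $Q\smallsetminus Q_{k+2}$. By
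Lemma~\ref{lem:fiber}, the fibers of $F\to\hQ$ over this open set have dimension
$\binom\nu2=\dim(F)-\dim(\hQ)$. So this morphism is flat there, and the equality
$R\pi_*\cO_F=\cO_{\hQ}$ is preserved by any base change. This settles the first
case.

In the second case, Lemma~\ref{lem:fiber} and~\eqref{eq:expected} show that the
fiber of $F_S$ over a point of corank $k+2j$ or $k+2j+1$ has codimension
$\binom{d+1}2-\binom{k+j+1}2$ in the Grassmannian. The
inequalities~\eqref{eq:bounds} thus say that $F_S$ has codimension at least
$\binom{d+1}2$ in $\Gr\times S$. Hence the Koszul resolution of $\cO_F$ on
$\Gr\times Q$ pulls back to a resolution of $\cO_{F_S}$. Base change for the
flat morphism $\Gr\times Q\to Q$ and Proposition~\ref{prop:universal} give
\[
R(g\circ\pi)_*\cO_{F_S}\simeq Lq^*B.
\]
The left side has no cohomology in negative degrees and the right side has none
in positive degrees. Both are therefore equal to $q^*B=g_*\cO_{\hS_k}$.

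(b) By Lemma~\ref{lem:segre}, it is enough to consider the map
$x\otimes y\mapsto xy$ over the open set of forms of rank at least~2. There, $x$
and $y$ are independent, the map is finite and unramified, and its nonempty
geometric fibers are the orbits of the free involution
$x\otimes y\mapsto y\otimes x$. The quotient by this involution thus embeds as a
closed subscheme.

(c) Apply Lemma~\ref{lem:perfect} to the $\cO(Q)$-module $B$. Since $B$ is
Gorenstein, $\Ext^c(B,\cO(Q))$ is an invertible $B$-module.

(d) The tangent space to $S\times_Q\hQ$ has dimension at least $\dim(S)-c$.
Equality holds if and only if $\hQ$ is smooth at the point and the two maps to
$Q$ are transverse, and the fiber product is then smooth of that dimension. If
$\dim(K)\le k+1$, Lemma~\ref{lem:segre} shows that $\hQ$ is smooth and that the
image of its tangent space is spanned by the multiples of $x$, of $y$, and of
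the variables of $h$. These are the forms that vanish on $K$, so transversality
is the surjectivity of $dq$.

It remains to see that $\hQ$ is not smooth over $\Z$ at any point above
$Q_{k+2}$. In characteristic~0, this follows from Lemma~\ref{lem:compare} and
Proposition~\ref{prop:smooth}. In general, lift the point to a geometric point
$(U,q)$ of $F$. By Witt's theorem, there is a basis in which $q$ is the
orthogonal sum of a standard split form and a zero form, and $U$ is a coordinate
subspace. Up to the action of $\GL(E)$, the pair $(U,q)$ is then a
specialization of a pair of the same corank in characteristic~0. We conclude
because the nonsmooth locus is closed.
\end{proof}

\begin{remark}
If $m-k$ is odd and $\cL$ is trivial, the theorem applies to the form
$q\perp z^2$ in $m+1$ variables. When $2$ is invertible, Remark~\ref{rem:stab}
then identifies $\tS_k$, for a suitable $\theta$, with a Stein factorization,
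under the same conditions.
\end{remark}

\subsection{Sharpness of the bounds}

We now show that no inequality in~\eqref{eq:bounds} with $j\ge1$ can be
weakened. We do this by creating an embedded point in $F_S$, with a device
borrowed from McCullough's ideals of large projective dimension \cite{Mc}.

\begin{proposition}\label{prop:sharp}
Let $k\ge0$ and $j\ge1$, and set $m=k+2j$ and $n=\binom{k+j+1}2-1$. There is a
family of quadratic forms in $m$ variables over $S=\A^n_\C$ such that
\begin{itemize}
\item $S_m$ is the origin and, for $i<m$, the scheme $S_i^0$ is empty or smooth
of pure codimension $\binom{i+1}2$;
\item the Stein factorization of $F_S\to S$ is not isomorphic to $\tS_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Here $\nu=j$ and $d=k+j$. If $d=1$, take the zero form over a point. Then
$F_S=\PP^1$, whereas $\tS_0$ has length~2.

Assume $d\ge2$, so that $n\ge2$. Let $s_1,\dots,s_n$ be coordinates on $S$, and
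set
\[
D:=jd+2,\qquad e:=n(D-1),\qquad z:=(s_1\cdots s_n)^{D-1}.
\]
Label the $jd$ monomials $s_1^ls_2^{D+1-l}$, for $2\le l\le D-1$, as $h_{ai}$,
with $1\le a\le j$ and $1\le i\le d$. They all divide $z$. Denote the $m$
variables by $x_1,\dots,x_d,w_1,\dots,w_j$, and let $q_1,\dots,q_n$ be a basis
of the traceless quadratic forms in $x_1,\dots,x_d$. We set
\[
q:=\sum_{\alpha}s_\alpha^Dq_\alpha+\sum_{a,i}h_{ai}w_ax_i+q^+,
\]
where $q^+$ is a general quadratic form whose coefficients are homogeneous of
degree $e+1$ in the $s_\alpha$. We have $q(0)=0$. Away from $s=0$, the map
$(s,q^+)\mapsto q(s)$ is smooth, so the first property follows from generic
smoothness.

Consider the chart of the Grassmannian given by the subspaces
$w_a=\sum_iy_{ai}x_i$. Let $O$ be the local ring of $\Gr\times S$ at $s=y=0$,
let $J\subset O$ be the ideal of $F_S$, and set $\fm=(s_1,\dots,s_n)O$. Decompose
the restriction of $q$ to the subspace along the $q_\alpha$ and $\sum x_i^2$.
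This gives $n+1$ generators of $J$, which satisfy
\[
g_\alpha\equiv s_\alpha^D\pmod{\fm^{D+1}},\qquad
g_0\equiv\sum_{a,i}h_{ai}y_{ai}\pmod{\fm^{e+1}}.
\]
Every monomial of degree $e+1$ in $s$ is divisible by some $s_\alpha^D$. So
$\fm^{e+1}\subset J+\fm^{e+2}$, and $\fm^{e+1}\subset J$ by Nakayama's lemma. It
follows in the same way that every monomial of degree $e$ other than $z$ lies in
$J$. Multiplying $g_0$ by $z/h_{ai}$, we obtain $y_{ai}z\in J$. The class of $z$
in $O/J$ is thus killed by the maximal ideal. It is nonzero, because setting
$y=0$ sends $J$ into $(s_1^D,\dots,s_n^D)$.

The sheaf $\cO_{F_S}$ therefore has a nonzero section supported at one point,
and its direct image on $S$ has depth~0 at the origin. On the other hand,
$\tS_k$ is Cohen--Macaulay of pure dimension $n-c>0$ by
Theorem~\ref{thm:main}(c).
\end{proof}

When $k\ge1$ and $k+j\ge3$, the scheme $S_k$ in this example is Cohen--Macaulay
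of dimension at least~2, and it is smooth outside $S_{k+1}$, which has
codimension at least~2 in it. So~\eqref{eq:dk} holds, and the normalization in
\cite[Proposition~3.10]{DK} cannot be omitted.

\section{Covers of Lagrangian intersection loci}

Let $\cV$ be a vector bundle of rank $2m$ on a scheme $S$, with a symplectic
form $\omega\colon\bw2\cV\to\cL$, and let $\cA_1,\cA_2\subset\cV$ be Lagrangian
subbundles. The subscheme $S_k$ is now defined by the minors of size $r+1$ of
the pairing $\cA_1\otimes\cA_2\to\cL$. We set
\[
\cC:=\cV/(\cA_1+\cA_2),\qquad\cD:=\cL^{-m-k}\otimes\det\cA_1\otimes\det\cA_2.
\]

\subsection{Construction of the covers}

The form $\omega$ identifies $\cV/\cA_i$ with $\cA_i^\vee\otimes\cL$, hence
$\bw r\cA_i$ with $\bw k(\cV/\cA_i)\otimes\cL^{-k}\otimes\det\cA_i$. The pairing
$\bw r\cA_1\otimes\bw r\cA_2\to\cL^r$ thus becomes
\begin{equation}\label{eq:lagpairing}
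\bw k(\cV/\cA_1)\otimes\bw k(\cV/\cA_2)\lra\cD^\vee.
\end{equation}

\begin{theorem}\label{thm:lag}
Let $S$ be any scheme and let $\cM$ be a square root of $\cD|_{S_k}$. The sheaf
$\bw k\cC$ is an $\cO_{S_k}$-module and~\eqref{eq:lagpairing} makes
\[
\cO_{S_k}\oplus(\cM\otimes\bw k\cC)
\]
into a commutative algebra. Let $f\colon\tS_k\to S_k$ be its spectrum.
\begin{itemize}
\item[\rm(a)] Properties \textup{(a)--(d)} of Theorem~\textup{\ref{thm:main}}
hold, with \cite[Theorem~4.2]{DK} in place of \cite[Theorem~3.1]{DK} and with
\[
\omega_{\tS_k/S}\simeq f^*(\cM^{-k-1}\otimes\cL^{-c})
\]
in place of~\eqref{eq:omega}. Proposition~\textup{\ref{prop:smooth}} also holds.
\item[\rm(b)] Let $S\to S'$ be a flat morphism of locally noetherian schemes,
with Cohen--Macaulay fibers. If $S_k$ has codimension at least $c$ in every
fiber, $\tS_k$ is flat over $S'$.
\end{itemize}
\end{theorem}

\begin{proof}
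Assume first that there is a Lagrangian subbundle $\cA_3$ transverse to $\cA_1$
and to $\cA_2$, and set $\cE=\cA_3^\vee$. Then
$\cV=\cA_2\oplus\cA_3=(\cL\otimes\cE)\oplus\cE^\vee$, and $\cA_1$ is the graph of
a symmetric form $b$, as in \cite[Proposition~4.7]{DK}. Both $\cV/\cA_i$ are
identified with $\cE^\vee$, compatibly with their maps to $\cC=\Coker(b)$, and
the pairing~\eqref{eq:lagpairing} is a twist of $\bw rb$. We obtain the algebra
of Theorem~\ref{thm:main} for the square root $\cM\otimes\det\cE^\vee$ of
$\cL^r|_{S_k}$.

Such an $\cA_3$ exists near every point. Indeed, there is a symplectic basis
$(e_i,e'_i)$ of the fiber in which the two Lagrangians are
$\langle e_1,\dots,e_m\rangle$ and
$\langle e_1,\dots,e_l,e'_{l+1},\dots,e'_m\rangle$. The Lagrangian
$\langle e'_1,\dots,e'_l,e_{l+1}+e'_{l+1},\dots,e_m+e'_m\rangle$ is transverse
to both. It extends to a neighborhood, since the Lagrangians transverse to
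$\cA_2$ form an affine bundle. As~\eqref{eq:lagpairing} is globally defined,
this proves the existence of the algebra and all its local properties.

For the dualizing sheaf, we argue as in the proof of Theorem~\ref{thm:main},
with the stack of data $(\cV,\cL,\omega,\cA_1,\cA_2)$ in place of $\fS$. This
stack is the quotient of the Lagrangian Grassmannian by the group of symplectic
similitudes that preserve one Lagrangian. By the previous paragraph, the open
cell $\Spec T$ is again a smooth cover. The normal bundle of the corank-$k$
stratum consists of the $\cL$-valued symmetric forms on
$\cA_1\cap\cA_2=\cC^\vee\otimes\cL$. Its determinant is
$(\det\cC)^{k+1}\otimes\cL^{-c}$, and $f^*(\cM\otimes\det\cC)$ is trivial over
this stratum. The formula follows.

For~(b), pull back locally to $S$ a projective resolution of length $c$ of the
$T$-module $R\oplus N$. By Lemma~\ref{lem:perfect}, we get a complex of sheaves
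flat over $S'$ which is a resolution on every fiber. By the local criterion of
flatness, its cokernel $f_*\cO_{\tS_k}$ is flat over $S'$.
\end{proof}

\subsection{Invariance under isotropic reduction}

Let $\cI\subset\cA_1$ be a subbundle that meets $\cA_2$ trivially in every
fiber. The {\sf isotropic reduction} of $(\cA_1,\cA_2)$ is the pair of
Lagrangian subbundles $\cA_1/\cI$ and $\cA_2\cap\cI^\perp$ of $\cI^\perp/\cI$.
The reductions of \cite[Proposition~4.5]{DK} are compositions of two operations
of this kind, one for each $\cA_i$.

\begin{proposition}\label{prop:reduction}
Isotropic reduction does not change the scheme $S_k$, the sheaves $\cC$ and
$\cD$, or the cover $\tS_k$.
\end{proposition}

\begin{proof}
The inclusion $\cI^\perp\subset\cV$ identifies the sheaves $\cC$, hence their
Fitting schemes $S_k$. The isomorphism
$\cA_2/(\cA_2\cap\cI^\perp)\simeq\cI^\vee\otimes\cL$ identifies the line bundles
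$\cD$. To compare the multiplications, choose locally a complement $\cJ$ to
$\cA_2\cap\cI^\perp$ in $\cA_2$. The pair $(\cA_1,\cA_2)$ is then the orthogonal
sum of its reduction and of the transverse pair $(\cI,\cJ)$ in $\cI\oplus\cJ$.
In dual bases of $\cI$ and $\cJ$, the matrix of $\cA_1\otimes\cA_2\to\cL$ differs
from that of the reduction by an identity block. As in Remark~\ref{rem:stab},
the multiplications agree.
\end{proof}

\section{Application to EPW and Gushel--Mukai varieties}

\subsection{EPW strata}

Let $V_6$ be a vector space of dimension~6 over a field and let
$A\subset\bw3V_6$ be a Lagrangian subspace for the wedge product. The EPW strata
\[
\sY_A^{\ge k}\subset\PP(V_6)\qquad\text{and}\qquad\sZ_A^{\ge k}\subset\Gr(3,V_6)
\]
are the intersection loci of $\cA_1=A\otimes\cO$ with the Lagrangian subbundles
$\cA_2$ with fibers $v\wedge\bw2V_6$ and $V_6\wedge\bw2U_3$ respectively. The
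determinants of these subbundles are $\cO(-6)$ and $\cO(-4)$
(\cite[Section~5]{DK}). With $\cM=\cO(-3)$ and $\cM=\cO(-2)$,
Theorem~\ref{thm:lag} gives covers $\widetilde\sY_A^{\ge k}$ and
$\widetilde\sZ_A^{\ge k}$ for every $A$. Over $\C$, when $A$ has no decomposable
vectors, the strata considered in \cite[Theorems~5.2 and~5.7]{DK} have the
expected codimension, and we recover the covers constructed there.

\begin{corollary}
If $\sY_A^{\ge k}$ \textup(resp.\ $\sZ_A^{\ge k}$\textup) has codimension $c$,
its cover is Gorenstein, with dualizing sheaf $\cO(3k-3)$ \textup(resp.\
$\cO(2k-4)$\textup). These covers form a flat family over any noetherian scheme
that parameterizes such Lagrangians and on which $\det A$ is trivialized.

Over $\C$ and for $k=2$, both codimension conditions hold for a general
Lagrangian containing a given decomposable vector. In particular,
$\widetilde\sZ_A^{\ge2}$ is then a flat limit of EPW cubes and has trivial
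dualizing sheaf.
\end{corollary}

\begin{proof}
The first part is Theorem~\ref{thm:lag}. Let $W_3\subset V_6$ have dimension~3
and let $A$ be general among the Lagrangians that contain the line $I=\bw3W_3$.
On the open set where $I\not\subset\cA_2$, we may perform isotropic reduction
with respect to $I$. Since $A/I$ is a general Lagrangian in $I^\perp/I$,
Kleiman's transversality theorem shows that the strata have the expected
codimension on this open set. Its complement is the plane $\PP(W_3)$ in the
first case and the fivefold $\{U_3\mid\dim(U_3\cap W_3)\ge2\}$ in the second,
while the expected dimensions are 2 and~6. Finally, the cover
$\widetilde\sZ_{A'}^{\ge2}$ of a general Lagrangian $A'$ is an EPW cube by
\cite[Lemma~5.8]{DK}.
\end{proof}

\subsection{The two quadric fibrations of a Gushel--Mukai variety}

Let $X$ be a smooth complex Gushel--Mukai variety of dimension $n\le6$, either
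ordinary with $n\ge3$ or special with $n\ge4$. Let $(V_6,V_5,A)$ be its
Lagrangian data and let $\cU_X$ be its Gushel bundle (\cite{DK1}). There are two
morphisms
\[
\rho_1\colon\PP_X(\cU_X)\lra\PP(V_5),\qquad
\rho_2\colon\PP_X(V_5/\cU_X)\lra\Gr(3,V_5).
\]
Fix $i\in\{1,2\}$ and let $S$ be the complement, in the target of $\rho_i$, of
the closed subset $\Sigma_i(X)$ defined in \cite[Section~4]{DK1}. We use the
following facts.
\begin{itemize}
\item Over $S$, the map $\rho_i$ is given by a family of quadratic forms in
$m=n-i$ variables. Its fibers over $\Sigma_i(X)$ are quadrics in more variables
(\cite[Propositions~4.5 and~4.10]{DK1}).
\item This family is obtained from the restriction to $S$ of the pair
$(\cA_1,\cA_2)$ by an isotropic reduction, the choice of a transverse
Lagrangian, and, if $X$ is special, the addition of a nondegenerate form of
rank~1 (\cite[proof of Lemma~5.4 and Remark~5.9]{DK}).
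\item The scheme $\sY_A^{\ge3}$ is finite, $\sZ_A^{\ge3}$ has dimension~3, and
$\sY_A^{\ge4}=\sZ_A^{\ge5}=\varnothing$ (results of O'Grady and of
Iliev--Kapustka--Kapustka--Ranestad; see \cite[Theorems~5.1 and~5.6]{DK}).
\end{itemize}

\begin{corollary}
Let $d$ be an integer with $m/2\le d<m$ and set $k=2d-m$. Let $F_S\to S$ be the
Hilbert scheme of $(d-1)$-planes in the fibers of $\rho_i$. Its Stein
factorization is
\[
\widetilde\sY_A^{\ge k}\times_{\PP(V_6)}S\quad\text{if }i=1,\qquad
\widetilde\sZ_A^{\ge k}\times_{\Gr(3,V_6)}S\quad\text{if }i=2,
\]
and the higher direct images of $\cO_{F_S}$ vanish.
\end{corollary}

\begin{proof}
The source of $\rho_i$ is smooth and irreducible. Hence the general quadric is
nondegenerate, and $\Sigma_i(X)$, over which the fiber dimension jumps, has
codimension at least~2. In particular, $S$ is simply connected, so any two
square roots of a line bundle on $S$ are isomorphic. By Theorem~\ref{thm:lag}
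and its proof, Proposition~\ref{prop:reduction}, Remark~\ref{rem:stab}, and
Lemma~\ref{lem:compare}, the scheme in the statement is therefore $\hS_k$.

It remains to check the hypotheses of Theorem~\ref{thm:stein}(a). We have
\[
\codim_S(S_1)\ge1,\qquad\codim_S(S_3)\ge3,\qquad S_5=\varnothing,
\]
which gives~\eqref{eq:bounds} for $k\le1$. Assume $k\ge2$. If $i=1$, the set
$S_4$ is empty. If $i=2$, we must have $m=4$ and $n=6$. Then $X$ is special, so
the quadratic form vanishes nowhere and $S_4$ is again empty. In both cases,
$S_{k+2}=\varnothing$.
\end{proof}

\begin{thebibliography}{LRSS}

\bibitem[ABB]{ABB} A.~Auel, M.~Bernardara, M.~Bolognesi, Fibrations in complete
intersections of quadrics, Clifford algebras, derived categories, and
rationality problems, \emph{J. Math. Pures Appl.} \textbf{102} (2014).

\bibitem[BV]{BV} W.~Bruns, U.~Vetter, \emph{Determinantal rings}, Lecture Notes
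in Math. \textbf{1327}, Springer, 1988.

\bibitem[Co]{Co} A.~Conca, Gr\"obner bases of ideals of minors of a symmetric
matrix, \emph{J. Algebra} \textbf{166} (1994).

\bibitem[CSV]{CSV} A.~Conca, A.~K.~Singh, M.~Varbaro, Invariant rings of the
special orthogonal group have nonunimodal $h$-vectors, arXiv:2406.14439.

\bibitem[DK1]{DK1} O.~Debarre, A.~Kuznetsov, Gushel--Mukai varieties:
classification and birationalities, \emph{Algebr. Geom.} \textbf{5} (2018).

\bibitem[DK2]{DK} O.~Debarre, A.~Kuznetsov, Double covers of quadratic
degeneracy and Lagrangian intersection loci, \emph{Math. Ann.} \textbf{378}
(2020), arXiv:1803.00799.

\bibitem[DCP]{DCP} C.~De Concini, C.~Procesi, A characteristic free approach to
invariant theory, \emph{Adv. Math.} \textbf{21} (1976).

\bibitem[Ha]{Ha} M.~Hashimoto, Good filtrations of symmetric algebras and strong
$F$-regularity of invariant subrings, \emph{Math. Z.} \textbf{236} (2001).

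\bibitem[HVV]{HVV} B.~Hassett, A.~V\'arilly-Alvarado, P.~Varilly, Transcendental
obstructions to weak approximation on general K3 surfaces, \emph{Adv. Math.}
\textbf{228} (2011).

\bibitem[HT]{HT} S.~Hosono, H.~Takagi, Geometry of symmetric determinantal loci,
arXiv:1508.01995.

\bibitem[IKKR]{IKKR} A.~Iliev, G.~Kapustka, M.~Kapustka, K.~Ranestad, EPW cubes,
\emph{J. Reine Angew. Math.} \textbf{748} (2019).

\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd
ed., Amer. Math. Soc., 2003.

\bibitem[Ku]{Ku} R.~E.~Kutz, Cohen--Macaulay rings and ideal theory in rings of
invariants of algebraic groups, \emph{Trans. Amer. Math. Soc.} \textbf{194}
(1974).

\bibitem[LRSS]{LRSS} V.~Lakshmibai, K.~N.~Raghavan, P.~Sankaran, P.~Shukla,
Standard monomial bases, moduli spaces of vector bundles, and invariant theory,
arXiv:math/0604321.

\bibitem[Mc]{Mc} J.~McCullough, A family of ideals with few generators in low
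degree and large projective dimension, \emph{Proc. Amer. Math. Soc.}
\textbf{139} (2011).

\bibitem[OG]{OG} K.~G.~O'Grady, Double covers of EPW-sextics, \emph{Michigan
Math. J.} \textbf{62} (2013), arXiv:1007.4952.

\bibitem[OR]{OR} J.~C.~Ottem, J.~V.~Rennemo, Fano varieties with torsion in the
third cohomology group, arXiv:2309.10793.

\bibitem[Ri]{Ri} F.~Rizzo, On the geometry of singular EPW cubes,
arXiv:2405.13472.

\bibitem[Te]{Te} C.~Teleman, The quantization conjecture revisited, \emph{Ann.
of Math.} \textbf{152} (2000).

\end{thebibliography}

\end{document}
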